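\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Bus}{\mathcal B}
\newcommand{\Min}{\mathcal M}
\newcommand{\ee}{\mathrm e}

\title[The ideal boundary at zero energy]{Busemann Functions and the Ideal
Boundary of the Newtonian $N$-Body Problem at Zero Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two zero-energy geodesic rays of the Newtonian $N$-body
problem define the same point at infinity. The masses and the dimension
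$d\ge2$ are arbitrary, and the limiting central configuration need not be
minimal. Two rays have the same Busemann function if and only if their
difference is $O(t^{1/2})$. The only exception concerns limits that are both
degenerate and on the Hardy threshold, where the necessary condition we obtain
is $O(t^{1/2+\theta})$ for all $\theta>0$. It follows that a local minimum of
the potential carries at most one Busemann function. For $d\ge N-1$, every
other nonexceptional limit of a ray carries a continuum of them, each realized
from every initial configuration. We deduce a description of all viscosity
solutions of the zero-energy Hamilton--Jacobi equation. For three bodies we
list the Busemann functions for all masses. For three bodies in the plane with
masses in the spiraling range, the whole horofunction boundary is a
three-sphere, in which the Busemann points form a Hopf link.
\end{abstract}

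\maketitle
\tableofcontents

\section{Introduction}

Zero-energy motions of $N$ gravitating bodies are the geodesics of a
Jacobi--Maupertuis metric. Its minimizing rays are parabolic: the system grows
like $t^{2/3}$ and its shape tends to a central configuration. Each ray
determines a point at infinity, namely its Busemann function. For hyperbolic
rays this point depends only on the asymptotic velocity \cite{MV26}. In the
parabolic regime, existence and uniqueness of rays have been studied for limit
shapes that minimize the potential globally \cite{MV09,PS14,YZ26,Wu26}.

We treat all zero-energy rays at once. In general the limit shape does not
determine the point at infinity. The missing information is the part of the
motion whose size lies between $t^{1/2}$ and $t^{2/3}$. This observation leads
to a classification of the Busemann functions and of the global solutions of
the Hamilton--Jacobi equation.

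\subsection{Setting and main results}

Fix $N\ge2$ positive masses in $\R^d$, $d\ge2$. Let $X$ be the space of
configurations with center of mass at the origin, with inner product
$\langle x,y\rangle=\sum m_i\,x_i\cdot y_i$, and let $\Omega\subset X$ be the
set of configurations without collisions. Gradients and Hessians refer to this
inner product. Newton's equation is $\ddot x=\nabla U(x)$, and
\[
 U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|},\qquad
 \A(\xi)=\int\Bigl(\frac12\|\dot\xi\|^2+U(\xi)\Bigr)dt .
\]
Let $\phi(x,y;T)$ be the least action of a curve from $x$ to $y$ of duration
$T$. The Jacobi--Maupertuis distance is $\phi(x,y)=\inf_T\phi(x,y;T)$. Curves
realizing these two quantities are \emph{fixed-time} and \emph{free-time
minimizers}. A \emph{ray} is a curve $\gamma:[t_0,\infty)\to X$ whose compact
subarcs are free-time minimizers. It is a ray \emph{from $x$} if $t_0=0$ and
$\gamma(0)=x$.

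The \emph{horofunction boundary} $\partial X$ is the set of locally uniform
limits of $\phi(\cdot,p)-\phi(0,p)$ as $\|p\|\to\infty$, with the topology of
locally uniform convergence. It contains the set $\Bus$ of \emph{Busemann
functions}
\[
 b_\gamma(x)=\lim_{t\to\infty}\bigl[\phi(x,\gamma(t))-\phi(0,\gamma(t))\bigr],
 \qquad \gamma\text{ a ray}.
\]

We normalize central configurations as the critical points in $\Omega$ of
\[
 V(y)=U(y)+\tfrac19\|y\|^2 .
\]
With this choice $\gamma_c(t)=t^{2/3}c$ solves Newton's equation. The global
and local minima of $V$ are, up to scale, those of $U$ on the unit sphere. The
global ones are called \emph{minimal}. A solution $x$ is
\emph{$c$-parabolic}, or has \emph{limit} $c$, if $t^{-2/3}x(t)\to c$ as
$t\to\infty$. Following Maderna \cite{Mad13}, $c$ is \emph{minimizing} if
$\gamma_c$ is a ray. We then write $b_c=b_{\gamma_c}$. Every ray has a limit,
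and this limit is minimizing (Proposition~\ref{prop:limit}).

A minimizing configuration satisfies $\nabla^2U(c)\ge-\frac14$. We call it
\emph{borderline} if $-\frac14$ is an eigenvalue of $\nabla^2U(c)$, and
\emph{degenerate} if $\ker\nabla^2V(c)$ is larger than the tangent space of the
orbit $O(d)c$. It is \emph{exceptional} if it is both borderline and
degenerate. A local minimum is never borderline, since it has
$\nabla^2U(c)\ge-\frac29$.

\begin{theorem}[Square-root law]\label{thm:law}
Let $\gamma_1,\gamma_2$ be rays.
\begin{enumerate}
\item If $\|\gamma_1(t)-\gamma_2(t)\|=O(t^{1/2})$, then
$b_{\gamma_1}=b_{\gamma_2}$.
\item If $b_{\gamma_1}=b_{\gamma_2}$, the two rays have the same limit $c$. If
$c$ is not exceptional, then $\|\gamma_1(t)-\gamma_2(t)\|=O(t^{1/2})$. If $c$
is exceptional, the difference is $O(t^{1/2+\theta})$ for every $\theta>0$.
\end{enumerate}
\end{theorem}

Call two parabolic motions \emph{equivalent} if their difference is
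$O(t^{1/2})$. A minimizing configuration $c$ is \emph{strictly minimizing} if
$\gamma_c$ is the only ray from the origin that is equivalent to $\gamma_c$.
The next theorem says which equivalence classes contain rays.

\begin{theorem}[Rays with a given limit]\label{thm:fibre}
Let $c$ be minimizing.
\begin{enumerate}
\item If $c$ is a local minimum of $V$, every ray with limit $c$ has Busemann
function $b_c$. From almost every $x$ there is at most one such ray.
\item Let $c$ be strictly minimizing and not exceptional, and let $\eta$ be any
$c$-parabolic motion. From every $x\in X$ there is a ray equivalent to $\eta$,
and it is unique for almost every $x$. Thus the Busemann functions of rays with
limit $c$ correspond bijectively to the equivalence classes of $c$-parabolic
motions. If $c$ is not borderline, a tail of $\eta$ is itself a ray.
\item If $c$ is as in \textnormal{(ii)} and is not a local minimum of $V$, then
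from every $x\in X$ there is a continuum of rays with limit $c$ and pairwise
distinct Busemann functions.
\end{enumerate}
\end{theorem}

An auxiliary criterion shows that strictness is often automatic.

\begin{proposition}[Strictness]\label{prop:strict}
Minimal configurations are strictly minimizing. If $d\ge N-1$, a central
configuration is minimizing if and only if $\nabla^2U(c)\ge-\frac14$, and it is
then strictly minimizing.
\end{proposition}

We next consider the equation
\begin{equation}\label{eq:HJ}
 H(x,\nabla u)=0\quad\text{on }X,\qquad H(x,p)=\tfrac12\|p\|^2-U(x),
\end{equation}
where $H=-\infty$ at collisions. As in \cite{MV20}, a \emph{viscosity solution}
is a continuous $u$ such that, for each $\psi\in C^1(X)$, one has
$H(x,\nabla\psi)\le0$ at local maxima of $u-\psi$ and $H(x,\nabla\psi)\ge0$ at
local minima.

\begin{theorem}[Solutions of the Hamilton--Jacobi equation]\label{thm:HJ}
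\leavevmode
\begin{enumerate}
\item The viscosity solutions of \eqref{eq:HJ} are exactly the functions
$\inf_{b\in\Bus}(b+f(b))$, where $f:\Bus\to\R\cup\{+\infty\}$ is bounded below
and not identically $+\infty$.
\item Suppose that every minimizing configuration is minimal, and let $\Min$ be
the compact set of minimal configurations. For every lower semicontinuous
$f:\Min\to\R\cup\{+\infty\}$, $f\not\equiv+\infty$, there is exactly one
viscosity solution $u$ with
\begin{equation}\label{eq:data}
 \lim_{t\to\infty}\bigl[u(\gamma_c(t))+\phi(0,\gamma_c(t))\bigr]=f(c)
 \qquad(c\in\Min).
\end{equation}
It is $u=\min_{c\in\Min}(b_c+f(c))$, and every viscosity solution arises in
this way.
\end{enumerate}
\end{theorem}

For three bodies, the central configurations are the equilateral ones of
Lagrange and the collinear ones of Euler. At an Euler configuration, the least
eigenvalue of $\nabla^2U$ is $-\frac29(1+\nu)$, where $\nu>0$ depends on the
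masses and on which body is in the middle. The masses lie in the
\emph{spiraling range} if all three values of $\nu$ exceed $\frac18$. This
range contains the equal masses. It omits mass ratios with one strongly
dominant body \cite{MMS18}.

\begin{theorem}[The three-body problem]\label{thm:three}
Let $N=3$.
\begin{enumerate}
\item For all masses and all $d\ge2$, the set $\Bus$ consists of one function
for each Lagrange configuration, and one function for each pair $(c,a)$, where
$c$ is an Euler configuration with $\nu\le\frac18$ and $a\in\R^d$ is orthogonal
to the line of $c$. These functions are distinct. Each is the Busemann function
of a ray from every $x\in X$.
\item In the spiraling range, Theorem~\ref{thm:HJ}\textnormal{(ii)} applies,
with $\Min$ the set of Lagrange configurations.
\item Let $d=2$ and let the masses be in the spiraling range. Denote by
$\Min_\pm$ the two circles of Lagrange configurations, and put
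$s^\pm=\max(\pm s,0)$. Then
\begin{equation}\label{eq:join}
 \partial X=\bigl\{\min(b_{c_+}+s^+,\ b_{c_-}+s^-):\
 c_\pm\in\Min_\pm,\ s\in[-\infty,+\infty]\bigr\},
\end{equation}
and this formula identifies $\partial X$ homeomorphically with the join
$\Min_+*\Min_-\cong S^3$. The Busemann points are the two linked circles
$s=\pm\infty$.
\end{enumerate}
\end{theorem}

Three questions are left open. We have no exact criterion at exceptional
configurations. We do not decide which minimizing configurations are strict
when $d<N-1$. The horofunctions that are not Busemann functions are determined
only in the setting of Theorem~\ref{thm:three}(iii).

\subsection{Relation to earlier work}

Maderna--Venturelli \cite{MV09} constructed parabolic minimizers from any
configuration to any minimal one. Maderna developed the weak KAM theory of the
problem \cite{Mad12} and introduced minimizing configurations \cite{Mad13}.
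Da Luz--Maderna \cite{DM14} proved that rays are parabolic, and
Percino--S\'anchez-Morgado \cite{PS14} studied $b_c$ for minimal $c$. Existence
results for all expansive regimes, again with minimal configurations, are in
\cite{PT24,BPT26,Wu26}. Convergence of an arbitrary parabolic motion to a
single central configuration is due to Wang--Yu \cite{WY26}. Like them, we use
the Lyapunov function of Haraux--Jendoubi \cite{HJ98}.

The closest result, and the starting point of this paper, is that of
Yang--Zhang \cite{YZ26}. For minimal $c$ they prove a cone theorem, eventual
minimality of $c$-parabolic motions, and almost-everywhere uniqueness of rays.
Eventual minimality was obtained earlier for Lagrange configurations by
Moeckel--Montgomery--S\'anchez Morgado \cite{MMS18}, and it was extended to
minimal clusters and other homogeneous potentials by Wu \cite{Wu26}. See also
\cite{BPT25} for the exceptional set of initial configurations.
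Theorem~\ref{thm:fibre} contains the eventual minimality and the
almost-everywhere uniqueness of \cite{YZ26}. It also shows that, for strictly
minimizing nonexceptional $c$, the latter holds exactly when $c$ is a local
minimum. The decay estimate in the proof of Theorem~\ref{thm:fibre}(i) is the
capture estimate of \cite{YZ26}, written in other variables.

The positive-energy model for Theorem~\ref{thm:law} is the theorem of
Maderna--Venturelli \cite{MV26}: hyperbolic rays have the same Busemann
function exactly when their difference is bounded. The role of the Hardy
constant $\frac14$ in the second variation is known from Barutello--Secchi
\cite{BS08}. It is used in \cite{MMS18} to exclude Euler limits in the
spiraling range. The use of squared mutual distances as variables is classical;
see \cite{AC98}.

Representation formulas such as Theorem~\ref{thm:HJ}(i) are known for
Hamiltonians without singularities \cite{Con01,IM07} and in max-plus potential
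theory \cite{AGW09}. Our contribution is to identify the set on which the data
live. We also show that every viscosity solution has calibrating rays in spite
of the collisions, a point left open at positive energy in
\cite[Section~2]{MV26}.

\subsection{Outline of the argument}

The Jacobi fields along $\gamma_c$ grow like $t^p$, where $p(p-1)$ is an
eigenvalue of $\nabla^2U(c)$. Passing at time $t$ between two rays at distance
$t^p$ costs an action of order $t^{2p-1}$. This suggests the threshold
$p=\frac12$.

\emph{Exchange of tails.}
Given two rays, we pass from the first to the second and from the second to the
first over the same time interval. The cubic terms of the two costs cancel, and
the remaining error is integrable. A logarithmic cutoff then proves
Theorem~\ref{thm:law}(i).

\emph{Trapping of minimizers.}
If two rays have the same Busemann function, the first is a limit of minimizers
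that end on the second. In self-similar variables these minimizers begin and
end near equilibria of a dissipative flow. The \L ojasiewicz inequality keeps
them near one equilibrium, and a linear estimate that uses their terminal
condition proves Theorem~\ref{thm:law}(ii). For Theorem~\ref{thm:fibre} we
rescale a minimizer at its last entry into a neighborhood of $c$. A late entry
would produce a second ray from the origin equivalent to $\gamma_c$.

\emph{The three-sphere.}
A convexity argument shows that the minimizer from the origin to a given
configuration is unique up to isometry. Hence a horofunction involves at most
one Lagrange configuration of each orientation. Borsuk's theorem shows that all
such functions occur.

\subsection{Organization}

Section~\ref{sec:flow} introduces the self-similar flow, and
Section~\ref{sec:linear} gives the linear estimate. Theorem~\ref{thm:law} is
proved in Section~\ref{sec:law}, and Theorem~\ref{thm:fibre} and
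Proposition~\ref{prop:strict} in Section~\ref{sec:fibre}.
Sections~\ref{sec:HJ} and~\ref{sec:three} prove the last two theorems. Two
technical proofs are deferred to the appendices.

\section{Minimizers and the self-similar flow}\label{sec:flow}

\subsection{Minimizers}

We use the following known facts.
\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item The value $\phi(x,y;T)$ is attained, and so is $\phi(x,y)$ if $x\ne y$.
Free-time minimizers have zero energy \cite{DM14}. In the interior of its
interval, a fixed-time minimizer is a collision-free solution
\cite{Mar02,Che02,FT04}.
\item There is $C$ such that $\phi(x,y;T)\le C(R^2/T+T/R)$ whenever
$R>\|x-y\|$. The function $\phi$ is a distance on $X$, and
$\phi(x,y)\le C\|x-y\|^{1/2}$ \cite{Mad12,MV20}.
\end{enumerate}
The rescaling $\xi^\lambda(t)=\lambda^{-2/3}\xi(\lambda t)$ multiplies the
action by $\lambda^{-1/3}$. It preserves solutions and minimizers, and it shows
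that $\phi(\lambda x,\lambda y)=\lambda^{1/2}\phi(x,y)$. We record three
consequences.

\emph{No branching.} By (M1), two fixed-time minimizers on the same interval
coincide as soon as they agree on a subinterval.

\emph{Compactness.} Curves with bounded actions, bounded at one time, have a
subsequence that converges uniformly on compact intervals, and the action is
lower semicontinuous. The action bound holds for fixed-time minimizers with
bounded endpoints, by (M2). It also holds for curves on $[s,t]$ with
$\A(\xi)\le\phi(\xi(s),\xi(t))+1$, because
\begin{equation}\label{eq:apriori}
 \frac{\|\xi(t)-\xi(s)\|^2}{2(t-s)}\le\A(\xi)\le C\|\xi(t)-\xi(s)\|^{1/2}+1 .
\end{equation}
By (M2) and a linear change of time, $\phi(x,y;T)$ is upper semicontinuous.
Thus limits of fixed-time minimizers are fixed-time minimizers. Limits of
curves whose action exceeds the distance between the endpoints by $o(1)$ are
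free-time minimizers. Solutions converge in $C^1$ on compact intervals where
the limit has no collision.

\emph{Calibration.} A function $u$ is \emph{dominated} if
$u(x)-u(y)\le\phi(x,y)$ for all $x,y$. A curve $\xi$ \emph{calibrates} $u$ if
$u(\xi(s))-u(\xi(t))=\A(\xi|_{[s,t]})$ for $s<t$. Calibrating curves are
free-time minimizers, and a concatenation of calibrating curves is calibrating.
For a ray $\gamma$, the function $b_\gamma$ is dominated and is calibrated by
$\gamma$. The triangle inequality gives the nonincreasing limit
\begin{equation}\label{eq:busemann}
 b_\gamma(x)=\lim_{t\to\infty}\bigl[\phi(x,\gamma(t))+b_\gamma(\gamma(t))\bigr].
\end{equation}

\subsection{Self-similar variables}

For a curve $x$ put $\tau=\log t$ and $y(\tau)=t^{-2/3}x(t)$. We write $y_x$
when the curve has to be named, and a prime denotes $d/d\tau$. Rescaling $x$
translates $y$ in $\tau$. Newton's equation and the action become
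\begin{gather}
 y''+\tfrac13y'=\nabla V(y),\label{eq:flow}\\
 \A(x)=\int\ee^{\tau/3}\Bigl(\frac12\|y'\|^2+V(y)\Bigr)d\tau
 +\Bigl[\frac13\ee^{\tau/3}\|y\|^2\Bigr].\label{eq:yaction}
\end{gather}
For every solution, whatever its Newtonian energy,
\begin{equation}\label{eq:E}
 E=\tfrac12\|y'\|^2-V(y)\qquad\text{satisfies}\qquad E'=-\tfrac13\|y'\|^2 .
\end{equation}
Integrating $(\ee^{\tau/3}y')'=\ee^{\tau/3}\nabla V(y)$ twice shows that, on
any interval $I$ of length one,
\begin{equation}\label{eq:interp}
 \sup_I\|y'\|\le C\bigl(\operatorname{diam}y(I)+\sup_I\|\nabla V(y)\|\bigr).
\end{equation}

\begin{lemma}[Trapping]\label{lem:trap}
Let $c$ be a central configuration. There is $\varepsilon_0>0$ such that
$\overline B(c,\varepsilon_0)\subset\Omega$, all central configurations in this
ball have $V=V(c)$, and the following hold.
\begin{enumerate}
\item For each $\varepsilon\in(0,\varepsilon_0]$ there is $\delta>0$ such that
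every solution of \eqref{eq:flow} on $[a,b]$ with
\[
 \|y(a)-c\|+\|y'(a)\|<\delta,\qquad E(b)>-V(c)-\delta
\]
stays in $B(c,\varepsilon)$ on $[a,b]$.
\item If $c$ is nondegenerate, there are $\beta,C>0$ such that every solution
that stays in $\overline B(c,\varepsilon_0)$ for $\tau\ge0$ and tends to $c$
satisfies $\|y(\tau)-c\|\le C\ee^{-\beta\tau}$ for $\tau\ge0$.
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:trap} for the proof. The next statement is essentially
contained in \cite{DM14,WY26}.

\begin{proposition}[Limit configurations]\label{prop:limit}
\leavevmode
\begin{enumerate}
\item If a solution of \eqref{eq:flow} stays in a compact subset of $\Omega$ as
$\tau\to+\infty$, or as $\tau\to-\infty$, then $(y,y')\to(c,0)$ for a central
configuration $c$.
\item Every ray has a limit, which is minimizing. If $\xi$ is a free-time
minimizer with $\xi(0)=0$, then $t^{-2/3}\xi(t)$ tends to a minimizing
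configuration as $t\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:interp} and \eqref{eq:flow}, $y'$ and $y''$ are bounded. So
$E$ converges, $\|y'\|^2$ is integrable, and $y'\to0$. Translates of $y$
therefore accumulate only on constant solutions. If $c$ is a limit point of
$y$, it is central and $E\to-V(c)$. Apply Lemma~\ref{lem:trap}(i) on intervals
that are far out and whose left endpoint is close to $(c,0)$. This gives
$y\to c$.

(ii) By \eqref{eq:apriori}, the rescalings $\gamma^\lambda$ of a ray
subconverge as $\lambda\to\infty$ to rays from the origin. These have no
collision at $t=1$. Since $\gamma^\lambda(1)=y(\log\lambda)$, part (i) applies
and $y\to c$. Then $\gamma^\lambda\to\gamma_c$, so $\gamma_c$ is a ray. For
$\xi$, let $\lambda\to0$ instead.
\end{proof}

In particular a $c$-parabolic motion has $y'\to0$. Its Newtonian energy is
therefore $O(t^{-2/3})$, hence zero, and its action up to time $T$ is
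$O(T^{1/3})$.

\begin{lemma}[Adjusting the duration]\label{lem:time}
Let $\gamma:[t_0,\infty)\to X$ be $c$-parabolic.
\begin{enumerate}
\item If its compact subarcs are fixed-time minimizers, then $\gamma$ is a ray.
\item If $\gamma$ is a ray, then
$\phi(x,\gamma(T);T-t)-\phi(x,\gamma(T))\to0$ as $T\to\infty$, for all fixed
$x$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_1$ and $\sigma\in\R$, and traverse $\gamma|_{[t_1,T]}$ with time
stretched by the factor $\mu=1+\sigma/(T-t_1)$. The duration changes by
$\sigma$. At zero energy the kinetic and potential parts of the action are
equal, so the action is multiplied by $(\mu+\mu^{-1})/2$. It thus changes by
$O(T^{-5/3})$.

For (i), a shortcut of a different duration could be compensated in this way,
and would give a better fixed-time competitor for large $T$. For (ii), choose
$t_1$ so that the bracket in \eqref{eq:busemann} is within $\varepsilon$ of its
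limit. Go from $x$ to $\gamma(t_1)$ optimally, and then follow $\gamma$ with
the stretch that gives total duration $T-t$. The action is at most
$b_\gamma(x)-b_\gamma(\gamma(T))+\varepsilon+o(1)$, and this is at most
$\phi(x,\gamma(T))+\varepsilon+o(1)$.
\end{proof}

\begin{lemma}[Arrival]\label{lem:arrival}
Let $c$ be minimizing, and let $\xi_j$ be fixed-time minimizers on $[t_j,1]$
with $0\le t_j\to0$, $\xi_j(t_j)\to0$ and $\xi_j(1)\to c$. Then
$\xi_j\to\gamma_c$ in $C^1$ on compact subsets of $(0,1]$.
\end{lemma}

\begin{proof}
A subsequential limit is a fixed-time minimizer from $0$ to $c$ on $[0,1]$.
Followed by $\gamma_c|_{[1,2]}$, it has the same action as
$\gamma_c|_{[0,2]}$, so it is again a minimizer. By no branching it is
$\gamma_c$.
\end{proof}

\section{Linearization near a limit configuration}\label{sec:linear}

Let $c$ be minimizing. The second variation along $\gamma_c$ gives
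\[
 \int\bigl(\|\dot z\|^2+t^{-2}\langle\nabla^2U(c)z,z\rangle\bigr)dt\ge0
\]
for smooth $z$ with compact support in $(0,\infty)$. The constant $\frac14$ in
Hardy's inequality is sharp, so
\begin{equation}\label{eq:hardy}
 M_0:=\nabla^2U(c)+\tfrac14\ge0 .
\end{equation}

\begin{proposition}[Solutions that meet at a late time]\label{prop:compare}
Let $c$ be minimizing. Put $\theta=0$ if $c$ is not exceptional, and let
$\theta>0$ be arbitrary otherwise. There are $\varepsilon\in(0,\varepsilon_0]$
and $C$ with the following property. Let $\eta$ be $c$-parabolic, with $y_\eta$
in $\overline B(c,\varepsilon)$ for $t\ge t_0$. Let $\xi$ be a solution on
$[t_0,T]$, $T\ge3t_0>0$, with $y_\xi$ in $\overline B(c,\varepsilon)$ and
$\xi(T)=\eta(T)$. Then
\begin{equation}\label{eq:compare}
 \|\xi(t)-\eta(t)\|\le C\,t_0^{2/3}\,(t/t_0)^{1/2+\theta}
 \qquad(t_0\le t\le T).
\end{equation}
If $c$ is not borderline and also $\xi(t_0)=\eta(t_0)$, then $\xi=\eta$.
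\end{proposition}

\begin{proof}
By rescaling, assume $t_0=1$. Put $b=\log T$ and
$\zeta=t^{-1/2}(\xi-\eta)=\ee^{\tau/6}(y_\xi-y_\eta)$. Then
\begin{equation}\label{eq:secant}
 \zeta''=M(\tau)\zeta,\qquad
 M=\frac14+\int_0^1\nabla^2U\bigl(y_\eta+s(y_\xi-y_\eta)\bigr)ds .
\end{equation}
We have $\|M-M_0\|\le C\varepsilon$ and $\zeta(b)=0$. By \eqref{eq:interp},
$\|\zeta(0)\|+\|\zeta'(0)\|\le C$.

If $c$ is not borderline, then $M\ge0$ for small $\varepsilon$, so
$\|\zeta\|^2$ is convex. Hence $\|\zeta\|\le\|\zeta(0)\|$ on $[0,b]$, which
proves both assertions.

Let $c$ be borderline, and let $\mu^2$ be the least positive eigenvalue of
$M_0$. Fix $0<\sigma<\min(\mu,\frac1{12})$. We require $\sigma\le\theta$ in the
exceptional case, and $\sigma<\beta$ in the nondegenerate case, with $\beta$
from Lemma~\ref{lem:trap}(ii). Split $\zeta=\zeta_0+\zeta_1$ along $\ker M_0$
and its orthogonal complement, and set
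\[
 g=(M-M_0)\zeta,\qquad P=\max_{[0,b]}\ee^{-\sigma\tau}\|\zeta(\tau)\| .
\]
Then $\|g\|\le C\varepsilon P\ee^{\sigma\tau}$. Integrating $\zeta_0''=g_0$
twice from $0$ gives
\[
 \|\zeta_0(\tau)\|\le C(1+\tau)+C\sigma^{-2}\varepsilon P\ee^{\sigma\tau}.
\]
On the complement of the kernel, the Dirichlet Green function of
$-d^2/d\tau^2+M_0$ on $[0,b]$ has norm at most $\ee^{-\mu|\tau-s|}/(2\mu)$.
Since $\zeta_1(b)=0$,
\begin{equation}\label{eq:green}
 \|\zeta_1(\tau)\|\le\|\zeta(0)\|
 +\frac1{2\mu}\int_0^b\ee^{-\mu|\tau-s|}\|g(s)\|\,ds
 \le C+\frac{C\varepsilon P\ee^{\sigma\tau}}{\mu^2-\sigma^2}.
\end{equation}
Thus $P\le C_\sigma+C_\sigma\varepsilon P$. For small $\varepsilon$ this bounds
$P$ independently of $b$, and the exceptional case follows.

Finally let $c$ be nondegenerate. We now know that
$\|y_\xi-y_\eta\|\le C\ee^{-\tau/12}$, and Lemma~\ref{lem:trap}(ii) gives
$\|y_\eta-c\|\le C\ee^{-\beta\tau}$. Hence
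$\|M-M_0\|\le C\ee^{-\min(\beta,1/12)\tau}$, and $g$ decays exponentially,
uniformly in $b$. The first inequality in \eqref{eq:green} bounds $\zeta_1$.
Moreover
\[
 \zeta_0(\tau)=\ell(\tau)+\int_\tau^b(s-\tau)g_0(s)\,ds
\]
with $\ell$ affine. The integral is bounded, $\ell(0)$ is bounded, and
$\ell(b)=0$. So $\zeta_0$ is bounded as well, which is \eqref{eq:compare} with
$\theta=0$.
\end{proof}

\section{The square-root law}\label{sec:law}

\begin{lemma}[Exchange of tails]\label{lem:exchange}
Let $\gamma_1,\gamma_2$ be equivalent parabolic motions, and put $I=[t_1,t_1^2]$.
For large $t_1$ there are curves $\xi_1,\xi_2$ on $I$, with $\xi_1$ going from
$\gamma_1(t_1)$ to $\gamma_2(t_1^2)$ and $\xi_2$ from $\gamma_2(t_1)$ to
$\gamma_1(t_1^2)$, such that
\[
 \A(\xi_1)+\A(\xi_2)=\A(\gamma_1|_I)+\A(\gamma_2|_I)+o(1)
 \qquad(t_1\to\infty).
\]
\end{lemma}

\begin{proof}
Write $\gamma_1=m-w$ and $\gamma_2=m+w$, so that $\|w\|=O(t^{1/2})$. Let $\psi$
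be affine in $\log t$, with $\psi(t_1)=-1$ and $\psi(t_1^2)=1$. Put
$\xi_1=m+\psi w$ and $\xi_2=m-\psi w$. All these curves are
$t^{2/3}(c+o(1))$, where $c$ is the common limit. Along them
$D^4U=O(t^{-10/3})$. With $K=\nabla^2U(m)$, Taylor's formula gives
\begin{align*}
 U(\xi_1)+U(\xi_2)-U(\gamma_1)-U(\gamma_2)
 &=(\psi^2-1)\langle Kw,w\rangle+O(t^{-10/3}\|w\|^4),\\
 \ddot w=\tfrac12\bigl(\nabla U(m+w)-\nabla U(m-w)\bigr)
 &=Kw+O(t^{-10/3}\|w\|^3).
\end{align*}
The difference of the kinetic terms is
\[
 \Bigl\|\frac d{dt}(\psi w)\Bigr\|^2-\|\dot w\|^2
 =\dot\psi^2\|w\|^2-(\psi^2-1)\langle\ddot w,w\rangle
 +\frac d{dt}\bigl[(\psi^2-1)\langle\dot w,w\rangle\bigr].
\]
The last term integrates to zero. The difference of the actions is therefore
\[
 \int_I\dot\psi^2\|w\|^2dt+O\Bigl(\int_It^{-10/3}\|w\|^4dt\Bigr)
 =O\Bigl(\frac1{\log t_1}\Bigr)+O(t_1^{-1/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
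Write $b_i=b_{\gamma_i}$.

(i) For $x,x'\in X$, domination gives
\begin{align*}
 b_2(x)&\le\phi(x,\gamma_1(t_1))+\A(\xi_1)+b_2(\gamma_2(t_1^2)),\\
 b_1(x')&\le\phi(x',\gamma_2(t_1))+\A(\xi_2)+b_1(\gamma_1(t_1^2)).
\end{align*}
Add these inequalities, and use Lemma~\ref{lem:exchange} together with
$\A(\gamma_i|_I)+b_i(\gamma_i(t_1^2))=b_i(\gamma_i(t_1))$. By
\eqref{eq:busemann}, the limit $t_1\to\infty$ yields
$b_2(x)+b_1(x')\le b_1(x)+b_2(x')$. Since $x,x'$ are arbitrary, $b_2-b_1$ is
constant. It vanishes at the origin.

(ii) Let $c_i$ be the limit of $\gamma_i$, numbered so that
$V(c_2)\le V(c_1)$. Fix a small $\varepsilon>0$, and take $\delta$ from
Lemma~\ref{lem:trap}(i) at $c_1$. Choose $t_0$ so large that
$\|y_{\gamma_i}-c_i\|+\|y_{\gamma_i}'\|<\min(\delta,\varepsilon)$ for
$t\ge t_0$ and $i=1,2$. Let $\xi_T$ be a fixed-time minimizer on $[t_0,T]$ from
$\gamma_1(t_0)$ to $\gamma_2(T)$.

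We claim that $\xi_T\to\gamma_1$ in $C^1$ on compact intervals as $T\to\infty$.
By Lemma~\ref{lem:time}(ii), for each $s>t_0$,
\[
 \A(\xi_T|_{[t_0,s]})+\phi(\xi_T(s),\gamma_2(T))
 \le\phi(\gamma_1(t_0),\gamma_2(T))+o(1).
\]
By \eqref{eq:apriori}, $\xi_T$ subconverges. Subtracting $\phi(0,\gamma_2(T))$
shows that every limit calibrates $b_2=b_1$. Preceded by the part of $\gamma_1$
before $t_0$, such a limit still calibrates $b_1$. By no branching it equals
$\gamma_1$, and the claim follows.

Lemma~\ref{lem:arrival}, applied after rescaling by $T$, shows that the final
value of $E$ along $\xi_T$ tends to $-V(c_2)\ge-V(c_1)$. For large $T$,
Lemma~\ref{lem:trap}(i) therefore keeps $y_{\xi_T}$ in $B(c_1,\varepsilon)$ on
the whole interval. In particular $\|c_2-c_1\|\le\varepsilon$. As $\varepsilon$
is arbitrary, $c_1=c_2$.

Now take $\varepsilon$ from Proposition~\ref{prop:compare}, and apply that
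proposition to $\xi_T$ and $\eta=\gamma_2$. Letting $T\to\infty$ in
\eqref{eq:compare} gives the required bound.
\end{proof}

\section{Rays with a given limit configuration}\label{sec:fibre}

\subsection{Local minima}

\begin{lemma}[Generic uniqueness]\label{lem:ae}
Let $b\in\Bus$. From almost every $x$ there is at most one ray with Busemann
function $b$.
\end{lemma}

\begin{proof}
By domination, $b$ is locally Lipschitz on $\Omega$, and
$\|\nabla b\|^2\le2U$ wherever it is differentiable. Let $x\in\Omega$ be such a
point, and let $\gamma$ be a ray from $x$ with $b_\gamma=b$. Calibration and
zero energy give
$\langle\nabla b(x),\dot\gamma(0)\rangle=-2U(x)=-\|\dot\gamma(0)\|^2$. This
forces $\dot\gamma(0)=-\nabla b(x)$. Rademacher's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}(i)]
Along a $c$-parabolic motion, $F=E+V(c)$ decreases to $0$. For large $\tau$ we
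have $V(y)\ge V(c)$, so $\|y'\|^2\ge2F$ and $F'\le-\frac23F$. Hence
\[
 \int_\tau^{\tau+1}\|y'\|\le\sqrt{3F(\tau)}=O(\ee^{-\tau/3}).
\]
Summing over unit intervals shows that the motion is $t^{2/3}c+O(t^{1/3})$. Now
apply Theorem~\ref{thm:law}(i) and Lemma~\ref{lem:ae}.
\end{proof}

\subsection{Existence of rays in every class}

In this subsection $c$ is strictly minimizing and not exceptional, $\eta$ is
$c$-parabolic, and $\varepsilon$ is given by Proposition~\ref{prop:compare}.

\begin{lemma}[No late entry]\label{lem:entry}
Let $\xi_j$ be fixed-time minimizers on $[t_j,T_j]$, with $T_j\to\infty$ and
$\xi_j(T_j)=\eta(T_j)$. Assume one of the following:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $t_j=0$, and $\xi_j(0)=x$ is fixed;
\item $t_j\to\infty$, $T_j/t_j\to\infty$, and $\xi_j(t_j)=\eta(t_j)$.
\end{enumerate}
Then there is $s$ such that, for all large $j$, $y_{\xi_j}$ lies in
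$B(c,\varepsilon)$ at all times $t\in[\max(s,t_j),T_j]$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, the last time $s_j$ at which
$\|y_{\xi_j}-c\|\ge\varepsilon$ tends to infinity. Lemma~\ref{lem:arrival},
applied after rescaling by $T_j$, gives $T_j/s_j\to\infty$. We may assume that
$t_j/s_j\to\lambda\in[0,1]$. Proposition~\ref{prop:compare} on $[s_j,T_j]$
yields
\[
 \|\xi_j^{s_j}(t)-\eta^{s_j}(t)\|\le Ct^{1/2}\qquad(1\le t\le T_j/s_j),
\]
and $\eta^{s_j}\to\gamma_c$. So $\xi_j^{s_j}$ subconverges to a curve $\xi$ on
$[\lambda,\infty)$ whose compact subarcs are fixed-time minimizers, with
\[
 \xi(\lambda)=\gamma_c(\lambda),\qquad \|\xi(1)-c\|=\varepsilon,\qquad
 \|\xi(t)-\gamma_c(t)\|=O(t^{1/2}).
\]
By Lemma~\ref{lem:time}(i), $\xi$ is a ray. By Theorem~\ref{thm:law}(i), it
calibrates $b_c$. Then $\gamma_c|_{[0,\lambda]}$ followed by $\xi$ calibrates
$b_c$ too. It is a ray from the origin, equivalent to $\gamma_c$ and different
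from it at $t=1$. This contradicts strictness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}(ii)]
Apply Lemma~\ref{lem:entry}(a) with $T_j=j$. Increase $s$ so that $y_\eta$ also
lies in $B(c,\varepsilon)$ for $t\ge s$. Proposition~\ref{prop:compare} gives
$\|\xi_j(t)-\eta(t)\|\le Ct^{1/2}$ on $[s,j]$, with $C$ independent of $j$. A
subsequential limit starts at $x$, is equivalent to $\eta$, and is a ray by
Lemma~\ref{lem:time}(i). Uniqueness for almost every $x$ and the stated
bijection follow from Theorem~\ref{thm:law} and Lemma~\ref{lem:ae}.

Suppose that $c$ is not borderline and that no tail of $\eta$ is a ray. By
Lemma~\ref{lem:time}(i), there are $t_j\to\infty$ and $T_j\ge jt_j$ such that
$\eta|_{[t_j,T_j]}$ is not a fixed-time minimizer. Let $\xi_j$ be a minimizer
on this interval with the same endpoints. Lemma~\ref{lem:entry}(b) and the last
assertion of Proposition~\ref{prop:compare} give $\xi_j=\eta$ for large $j$, a
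contradiction.
\end{proof}

\subsection{Configurations that are not local minima}

\begin{lemma}[A nonhomothetic ray]\label{lem:slow}
If $c$ is minimizing and is not a local minimum of $V$, there is a ray
$\gamma\ne\gamma_c$ from the origin with limit $c$.
\end{lemma}

\begin{proof}
Choose $p_j\to c$ with $V(p_j)<V(c)$. Let $\xi_j$ be a fixed-time minimizer
from $0$ to $p_j$ on $[0,1]$, and put $y_j=y_{\xi_j}$. For $\tau\le0$,
\begin{equation}\label{eq:above}
 E(\tau)\ge E(0)\ge-V(p_j)>-V(c).
\end{equation}
Suppose $y_j$ stayed in $\overline B(c,\varepsilon_0)$ for all $\tau\le0$. By
Proposition~\ref{prop:limit}(i) it would converge, as $\tau\to-\infty$, to a
central configuration in that ball. There $V=V(c)$, contrary to
\eqref{eq:above}. So there is a last $\tau_j<0$ with
$\|y_j(\tau_j)-c\|=\varepsilon_0$, and $\tau_j\to-\infty$ by
Lemma~\ref{lem:arrival}.

Rescale $\xi_j$ by $\ee^{\tau_j}$ and pass to a limit $\gamma$. It starts at
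the origin, and its compact subarcs are fixed-time minimizers. Also
$\|y_\gamma(0)-c\|=\varepsilon_0$, and $y_\gamma$ stays in
$\overline B(c,\varepsilon_0)$ for $\tau\ge0$. Thus $\gamma$ has a limit $c'$
in this ball, with $V(c')=V(c)$, and it is a ray by Lemma~\ref{lem:time}(i).

Given $\varepsilon>0$, take $\delta$ from Lemma~\ref{lem:trap}(i) at $c'$. For
a large fixed $a$ and all large $j$, the state of $y_j$ at $\tau_j+a$ is
$\delta$-close to $(c',0)$. By \eqref{eq:above}, the lemma applies on
$[\tau_j+a,0]$ and gives $\|p_j-c'\|<\varepsilon$. Hence $c'=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}(iii)]
Take $\gamma$ from Lemma~\ref{lem:slow}. By strictness it is not equivalent to
$\gamma_c$. If two of its rescalings by different factors were equivalent, we
would have $y_\gamma(\tau+\sigma)-y_\gamma(\tau)=O(\ee^{-\tau/6})$ for some
$\sigma>0$. Summing over $\tau,\tau+\sigma,\dots$ would give
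$y_\gamma-c=O(\ee^{-\tau/6})$, that is, equivalence with $\gamma_c$. So the
$\gamma^\lambda$, $\lambda>0$, are pairwise inequivalent, and part (ii)
concludes the proof.
\end{proof}

\subsection{Strictness}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Let $c$ be minimal. It is minimizing by \eqref{eq:yaction} and
Lemma~\ref{lem:time}(i); see also \cite{DM14}. Along a ray from the origin with
limit $c$, the function $E$ decreases from $-V(c')$ to $-V(c)$, where $c'$ is
the limit as $t\to0$ in Proposition~\ref{prop:limit}(ii). Since
$V(c')\ge V(c)$, both $E$ and $y$ are constant. So the ray is $\gamma_c$.

Now let $d\ge N-1$. The spectral condition is necessary by \eqref{eq:hardy}.
Assume that it holds, and consider the quadratic form
\[
 Q(z)=\sum_{i<j}m_im_j\frac{|z_i-z_j|^2}{|c_i-c_j|^3}.
\]
We claim that $Q(z)\le\frac14\|z\|^2$. The form $Q$ is the sum, over the $d$
coordinates, of one form $q$ on $Y=\{v\in\R^N:\sum m_iv_i=0\}$. If $c$ lies in
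a hyperplane with unit normal $e$, then
$\langle\nabla^2U(c)z,z\rangle=-q(v)$ for $z=(v_ie)_i$, and the claim follows.
Otherwise $d=N-1$, and the coordinates of $c$ form a basis of $Y$. The equation
$\nabla U(c)=-\frac29c$ says that each of them is an eigenvector of $q$ with
eigenvalue $\frac29<\frac14$. This proves the claim.

Convexity of $s\mapsto s^{-1/2}$, applied to the squared mutual distances,
gives for every $z\in X$
\[
 U(\gamma_c+z)\ge U(\gamma_c)+\langle\ddot\gamma_c,z\rangle-\frac{Q(z)}{2t^2}.
\]
Let $z\in H^1([0,T],X)$ vanish at both ends, so that $z=o(t^{1/2})$ at $0$.
Integration by parts removes the terms linear in $z$ and yields
\begin{equation}\label{eq:remainder}
 \A(\gamma_c+z)-\A(\gamma_c)
 \ge\frac12\int_0^T\Bigl(\|\dot z\|^2-\frac{\|z\|^2}{4t^2}\Bigr)dt
 =\frac12\int_0^T\Bigl\|\dot z-\frac z{2t}\Bigr\|^2dt .
\end{equation}
So $\gamma_c$ is a ray, by Lemma~\ref{lem:time}(i).

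Let $\gamma=\gamma_c+z$ be a ray from the origin equivalent to $\gamma_c$.
Apply Lemma~\ref{lem:exchange} with $\gamma_1=\gamma$ and $\gamma_2=\gamma_c$.
Since $\gamma$ minimizes,
$\A(\gamma_c|_{[0,t_1]})+\A(\xi_2)\ge\A(\gamma|_{[0,t_1^2]})$. Therefore
\[
 \A(\gamma|_{[0,t_1]})+\A(\xi_1)\le\A(\gamma_c|_{[0,t_1^2]})+o(1).
\]
By \eqref{eq:remainder}, $\int_0^{t_1}\|\dot z-z/(2t)\|^2dt\to0$ as
$t_1\to\infty$. Thus $z$ is a constant vector times $t^{1/2}$. This vector is
zero because $\dot z$ is square integrable near $0$.
\end{proof}

\section{Solutions of the Hamilton--Jacobi equation}\label{sec:HJ}

\begin{lemma}[Viscosity solutions have calibrating rays]\label{lem:visc}
For a continuous function $u$ on $X$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $u$ is a viscosity solution of \eqref{eq:HJ}.
\item $u(x)=\min_{\|y-x\|=R}\,[u(y)+\phi(x,y)]$ for all $x\in X$ and $R>0$.
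\item $u$ is dominated, and from every $x$ there is a ray that calibrates $u$.
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:visc} for the proof.

\begin{proof}[Proof of Theorem~\ref{thm:HJ}]
(i) The function $\phi(\cdot,p)$ satisfies the identity in (b) when
$R<\|p-x\|$. Hence every horofunction satisfies (b). Property (b) is preserved
by adding constants. It is also preserved by the infimum of a family that is
bounded below at the origin, since such a family is equicontinuous by (M2). So
every function $\inf(b+f(b))$ is a solution.

Conversely, let $u$ be a solution, and put
$\hat u(b)=\sup_X(u-b)\ge u(0)$. For a ray $\gamma$, domination shows that
$(u-b_\gamma)(\gamma(t))$ is nondecreasing. Letting $t\to\infty$ in
$u(x)\le\phi(x,\gamma(t))+u(\gamma(t))$ and using \eqref{eq:busemann}, we get
\begin{equation}\label{eq:hat}
 \hat u(b_\gamma)=\lim_{t\to\infty}(u-b_\gamma)(\gamma(t)).
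\end{equation}
If $\gamma$ is a ray from $x$ that calibrates $u$, then $u-b_\gamma$ is
constant along it, so $u(x)=b_\gamma(x)+\hat u(b_\gamma)$. Consequently
\begin{equation}\label{eq:rep}
 u=\min_{b\in\Bus}\bigl(b+\hat u(b)\bigr).
\end{equation}

(ii) By Proposition~\ref{prop:limit} and Theorem~\ref{thm:fibre}(i), we have
$\Bus=\{b_c:c\in\Min\}$. Since $b_c(\gamma_c(t))=-\phi(0,\gamma_c(t))$, the
limit in \eqref{eq:data} is $\hat u(b_c)$. It is an increasing limit of
continuous functions of $c$, hence lower semicontinuous. By \eqref{eq:rep} it
is not identically $+\infty$, and it determines $u$.

It remains to show that $u=\inf_c(b_c+f(c))$ has the boundary values $f$.
Clearly $\hat u(b_c)\le f(c)$. Euler's identity gives $V=\frac13\|c\|^2$ at a
central configuration, so all points of $\Min$ have the same norm. Let
$c,c'\in\Min$. By \eqref{eq:yaction} and the Cauchy--Schwarz inequality, a
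curve on $[1,T]$ from $c$ to $\gamma_{c'}(T)$ has action at least
\[
 \A(\gamma_{c'}|_{[1,T]})+\frac12\int_0^{\log T}\ee^{\tau/3}\|y'\|^2d\tau
 \ge\A(\gamma_{c'}|_{[1,T]})+\frac16\|c-c'\|^2 .
\]
Also $\phi(0,c)=\phi(0,c')$. Lemma~\ref{lem:time}(ii) now gives
$b_{c'}(c)+\phi(0,c)\ge\frac16\|c-c'\|^2$. Both $b_{c'}$ and $\phi(0,\cdot)$
are homogeneous of degree $\frac12$, so
\[
 u(\gamma_c(t))+\phi(0,\gamma_c(t))
 \ge\inf_{c'\in\Min}\Bigl[f(c')+\frac{t^{1/3}}6\|c-c'\|^2\Bigr].
\]
As $f$ is lower semicontinuous and bounded below, the right side tends to
$f(c)$.
\end{proof}

\section{The three-body problem}\label{sec:three}

\subsection{Busemann functions}

\begin{proof}[Proof of Theorem~\ref{thm:three}(i) and (ii)]
The Lagrange configurations are the minimal ones. Each carries exactly one
Busemann function, by Theorem~\ref{thm:fibre}(i).

Let $c$ be an Euler configuration on the line $\R e$. The form $q$ in the proof
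of Proposition~\ref{prop:strict} has eigenvalues $\frac29$ and
$\frac29(1+\nu)$, with $\nu>0$ \cite{MMS18}. The Hessian $\nabla^2U(c)$ equals
$2q$ along $e$ and $-q$ in each direction orthogonal to $e$. Its eigenspace for
$-\frac29$ is the tangent space of $O(d)c$. Its eigenspace $Z$ for
$-\frac29(1+\nu)$ is a copy of $e^\perp$, on which the stabilizer of $c$ acts
as the full orthogonal group. Thus $c$ is nondegenerate and is not a local
minimum. By Proposition~\ref{prop:strict}, it is minimizing exactly when
$\nu\le\frac18$, and it is then strictly minimizing. This proves (ii).

Assume $\nu\le\frac18$. On $Z$ we have $M_0=\omega^2$, where
$\omega=\frac16\sqrt{1-8\nu}<\frac16$. All other eigenvalues of $M_0$ are at
least $\frac1{36}$. Put $h(\tau)=\ee^{\omega\tau}$ if $\omega>0$, and
$h(\tau)=\tau$ if $\omega=0$. For two $c$-parabolic motions $\eta_1,\eta_2$,
the function $\zeta=t^{-1/2}(\eta_1-\eta_2)$ solves an equation of the form
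\eqref{eq:secant}. By Lemma~\ref{lem:trap}(ii),
\[
 M-M_0=O(\ee^{-\beta\tau}),\qquad \zeta=O(\ee^{(1/6-\beta)\tau}).
\]
If $\zeta=O(\ee^{\sigma\tau})$ with $\sigma<\frac16$, variation of constants
writes $\zeta$ as a solution of $\zeta''=M_0\zeta$ plus
$O(\ee^{(\sigma-\beta/2)\tau})$. That solution contains no exponent larger than
$\sigma$, so it is a vector of $Z$ times $h$, plus a bounded function.
Repeating this step finitely many times shows that $\zeta/h$ has a limit in
$Z$, and that $\zeta$ is bounded if this limit is zero. Hence
\[
 a(\eta)=\lim_{t\to\infty}\frac{\eta(t)-t^{2/3}c}{t^{1/2}\,h(\log t)}
 \in Z\cong e^\perp
\]
exists for every $c$-parabolic motion. Two such motions are equivalent exactly
when they have the same value of $a$.

We have $a(\gamma_c)=0$, and Theorem~\ref{thm:fibre}(iii) provides a motion
with $a\ne0$. The map $a$ is equivariant under the stabilizer of $c$, and
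$a(\eta^\lambda)=\lambda^{\omega-1/6}a(\eta)$. It therefore takes every value
in $e^\perp$. Part (i) now follows from Theorems~\ref{thm:law}
and~\ref{thm:fibre}(ii).
\end{proof}

\subsection{The horofunction boundary}

\begin{lemma}[Minimizers from the origin]\label{lem:unique}
Let $d\ge N-1$ and $x\ne0$. Any two free-time minimizers from $0$ to $x$ differ
by an element of $O(d)$.
\end{lemma}

\begin{proof}
First let $\xi$ be a fixed-time minimizer from the origin on $[0,1]$, for
bodies in a Euclidean space of any dimension $D\ge2$. Reflect
$\xi|_{[0,1/2]}$ in a linear hyperplane that contains the bodies at time
$\frac12$. This gives a minimizer that agrees with $\xi$ on $[\frac12,1]$, so
it equals $\xi$. It follows that $\xi$ stays in the span of the positions at
time $\frac12$, which has dimension at most $N-1$. Thus, for $D\ge N-1$, the
least action from the origin in unit time depends only on the final mutual
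distances, and not on $D$.

Now rescale the two given minimizers to curves $\xi_1,\xi_2$ on $[0,1]$. They
end at $\lambda_ix$ and have actions $\lambda_i^{1/2}\phi(0,x)$. The curve
$\xi=(\xi_1,\xi_2)/\sqrt2$ in $\R^{2d}$ has as kinetic energy and as squared
mutual distances the averages of those of $\xi_1$ and $\xi_2$. It ends at a
configuration congruent to $\lambda x$, with
$\lambda^2=(\lambda_1^2+\lambda_2^2)/2$. Therefore
\[
 \lambda^{1/2}\phi(0,x)\le\A(\xi)\le\frac{\A(\xi_1)+\A(\xi_2)}2
 =\frac{\lambda_1^{1/2}+\lambda_2^{1/2}}2\,\phi(0,x)\le\lambda^{1/2}\phi(0,x).
\]
The second inequality uses the strict convexity of $s^{-1/2}$, and the last one
uses the strict concavity of $s^{1/4}$. Equality forces $\lambda_1=\lambda_2$,
and forces $\xi_1,\xi_2$ to have the same mutual distances at all times.

Choose $R\in O(d)$ with $R\xi_1(\frac12)=\xi_2(\frac12)$. The first half of
$R\xi_1$ followed by the second half of $\xi_2$ is a minimizer. By no
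branching, $R\xi_1=\xi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}(iii)]
Let $J$ be the right side of \eqref{eq:join}. We have
$b_{Rc}=b_c\circ R^{-1}$ for $R\in O(2)$, so $b_c$ depends continuously on $c$.
The formula in \eqref{eq:join} thus defines a continuous map from the join
$\Min_+*\Min_-\cong S^3$ onto $J$. By Theorem~\ref{thm:HJ}(ii) it is injective,
hence a homeomorphism. It takes the antipodal map of $S^3$ to the involution
$\iota u=u(-\,\cdot\,)$. Write $u_p=\phi(\cdot,p)-\phi(0,p)$.

\emph{Step 1: $\partial X\subset J$.} Let $u=\lim u_{p_j}$, where
$\|p_j\|\to\infty$. We may assume that $p_j/\|p_j\|\to p$. The function $u$ is
a viscosity solution. Let $f$ be its boundary values \eqref{eq:data}. Then
$\min f=u(0)=0$.

Suppose that $f(c)<\infty$. We claim that
$c=\lim_{t\to0}t^{-2/3}\xi(t)$ for some free-time minimizer $\xi$ from $0$ to
$p$. Put $\lambda_j=\|p_j\|^{3/2}$. The bracket in \eqref{eq:data} is
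nondecreasing in $t$. So we can choose $t_j\to\infty$ slowly, with
$t_j/\lambda_j\to0$ and
\[
 \phi(0,\gamma_c(t_j))+\phi(\gamma_c(t_j),p_j)\le\phi(0,p_j)+f(c)+1 .
\]
Let $\xi_j$ follow $\gamma_c$ up to time $t_j$, and then a free-time minimizer
to $p_j$. Its action exceeds $\phi(0,p_j)$ by a bounded amount, and this amount
tends to zero under rescaling by $t_j$ or by $\lambda_j$.

The curves $\xi_j^{t_j}$ subconverge to a ray that agrees with $\gamma_c$ on
$[0,1]$, hence to $\gamma_c$. Thus the state of $y_{\xi_j}$ at time $2t_j$
tends to $(c,0)$. The curves $\xi_j^{\lambda_j}$ have bounded action. They
therefore stay in a bounded set, where $U$ is bounded below by a positive
constant, and so their durations are bounded. They subconverge to a free-time
minimizer $\xi$ from $0$ to $p$. By Proposition~\ref{prop:limit},
$(y_\xi,y_\xi')\to(c',0)$ as $t\to0$, with $c'$ minimizing. In the spiraling
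range $c'$ is a Lagrange configuration, so $V(c')=V(c)$.

Given $\varepsilon>0$, take $\delta$ from Lemma~\ref{lem:trap}(i) at $c$. Fix a
small time $s>0$ at which $\xi$ satisfies $\|y_\xi-c'\|<\varepsilon$ and
$E>-V(c)-\delta$. For large $j$ the lemma applies to $\xi_j$ between the times
$2t_j$ and $s\lambda_j$. It gives $\|c-c'\|\le2\varepsilon$. Hence $c=c'$, as
claimed.

If $f$ is finite at two points of the same circle $\Min_\pm$, then by
Lemma~\ref{lem:unique} the corresponding minimizers differ by some $R\in O(2)$
with $Rp=p$. This $R$ preserves the orientation of a triangle, so it is a
rotation, and hence the identity. Thus $f$ is finite at no more than one point
of each circle, and $u\in J$.

\emph{Step 2: $J\subset\partial X$.} By Tietze's theorem, the homeomorphism
$J\to S^3\subset\R^4$ extends to a continuous map $\Phi$ from the metrizable
space $C(X)$ to $\R^4$. Replacing $\Phi$ by $(\Phi-\Phi\circ\iota)/2$, we may
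assume that $\Phi\circ\iota=-\Phi$. The family $\{u_p\}$ is precompact by (M2).
By Step~1, $|\Phi(u_p)|\to1$ as $\|p\|\to\infty$. Since $u_{-p}=\iota u_p$ and
$\dim X=4$, for large $r$ the map
\[
 p\longmapsto\Phi(u_p)/|\Phi(u_p)|
\]
is a continuous odd map from the three-sphere $\{\|p\|=r\}$ to $S^3$. By
Borsuk's theorem it has odd degree, so it is onto.

Given $v\in J$, choose for each large $r$ a point $p_r$ of norm $r$ that is
sent to $\Phi(v)$. A subsequence of $u_{p_r}$ converges to some
$u\in\partial X\subset J$, and $\Phi(u)=\Phi(v)$. Hence $v=u\in\partial X$.
\end{proof}

\appendix

\section{Proofs concerning the self-similar flow}\label{app:trap}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
Since $V$ is analytic, the \L ojasiewicz inequality gives $\varepsilon_0>0$ and
$\vartheta\in(0,\frac12]$ such that
\[
 |V(y)-V(c)|^{1-\vartheta}\le C\|\nabla V(y)\|
 \qquad\text{on }\overline B(c,\varepsilon_0)\subset\Omega .
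\]
In particular $V=V(c)$ at the critical points in this ball. If $c$ is
nondegenerate, the Morse--Bott lemma allows $\vartheta=\frac12$. By
\eqref{eq:interp}, we may shrink $\varepsilon_0$ so that a solution staying in
the ball for a unit time has $\|y'\|\le1$ during that time.

Following \cite{HJ98}, put
\[
 L=E+V(c)-\kappa\langle\nabla V(y),y'\rangle,\qquad
 G=\|y'\|+\|\nabla V(y)\| .
\]
While $\|y-c\|\le\varepsilon_0$ and $\|y'\|\le1$, for small $\kappa>0$ we have
\[
 L'=-\tfrac13\|y'\|^2-\kappa\langle\nabla^2V\,y',y'\rangle
 -\kappa\|\nabla V\|^2+\tfrac\kappa3\langle\nabla V,y'\rangle\le-\kappa_1G^2,
 \qquad |L|^{1-\vartheta}\le CG,
\]
with $\kappa_1>0$. Along a nonconstant solution $G>0$, so $L$ vanishes at most
once. Away from that time, the derivative of
$\operatorname{sgn}(L)|L|^\vartheta$ is at most $-G/C$. On any interval
$[\tau_1,\tau_2]$ spent in this region, we obtain
\begin{equation}\label{eq:length}
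 \int_{\tau_1}^{\tau_2}\|y'\|\,d\tau
 \le C\bigl(|L(\tau_1)|^\vartheta+|L(\tau_2)|^\vartheta\bigr).
\end{equation}

(i) The hypotheses and \eqref{eq:E} give $|E+V(c)|\le C\delta$ on $[a,b]$ and
$\int_a^b\|y'\|^2\le C\delta$. Suppose that $b'\le b$ is the first time at
which $\|y-c\|=\varepsilon$ or $\|y'\|=1$. On $[a,b']$ the acceleration $y''$
is bounded, so
\[
 \|y'\|^3\le\delta^3+C\int_a^{b'}\|y'\|^2\le C\delta .
\]
Hence $|L|\le C\delta^{1/3}$ on $[a,b']$, and \eqref{eq:length} gives
$\|y(b')-c\|\le\delta+C\delta^{\vartheta/3}$. For small $\delta$, neither exit
condition can hold at $b'$.

(ii) Here $L$ decreases to $0$ and $L\le CG^2$. Thus $L'\le-2\beta L$ for some
$\beta>0$, while $L(0)\le C$. Apply \eqref{eq:length} on $[\tau,\infty)$ with
$\vartheta=\frac12$.
\end{proof}

\section{Proofs concerning viscosity solutions}\label{app:visc}

\begin{proof}[Proof of Lemma~\ref{lem:visc}]
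We use a standard fact about the eikonal equation. A continuous function is a
viscosity subsolution of $\frac12\|\nabla u\|^2=U$ on $\Omega$ if and only if
$u(\xi(s))-u(\xi(t))\le\A(\xi|_{[s,t]})$ along all $C^1$ curves in $\Omega$;
see \cite[Section~2]{MV20}. By (M1) and continuity, this is equivalent to
domination. At collisions the subsolution inequality holds trivially.

(a)$\Rightarrow$(b). Fix $x$ and let $B=\overline B(x,R)$. We first approximate
$-\phi(x,\cdot)$ by smooth strict subsolutions. Let $\A_k$ and $\phi_k$ be the
action and the distance defined by the continuous potential $U_k=\min(U,k)$.
Then $\phi_k(x,\cdot)$ increases with $k$, and we claim that its limit is
$\phi(x,\cdot)$.

Take $y\ne x$, and curves $\xi_k$ from $x$ to $y$ with
$\A_k(\xi_k)\le\phi_k(x,y)+1/k$. The function $U_1$ is bounded below by a
positive multiple of $(1+\|\cdot\|)^{-1}$. Hence the $\xi_k$ stay in a bounded
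set, and their durations are bounded above and away from zero. A subsequential
limit $\xi$ satisfies $\A_l(\xi)\le\lim_k\phi_k(x,y)$ for every $l$. Monotone
convergence gives $\phi(x,y)\le\lim_k\phi_k(x,y)$, which proves the claim. By
Dini's theorem the convergence is uniform on $B$.

The function $\phi_k(x,\cdot)$ is Lipschitz, with
$\|\nabla\phi_k\|^2\le2U_k$ almost everywhere. Mollify it and multiply it by a
constant slightly larger than $-1$. For any $\delta>0$ this produces a smooth
function $\psi$ with
\[
 |\psi+\phi(x,\cdot)|<\delta,\qquad \tfrac12\|\nabla\psi\|^2<U_k\le U
 \qquad\text{on }B .
\]
Domination gives $u(x)\le\min_{\partial B}(u+\phi(x,\cdot))$. If the inequality
were strict, then for small $\delta$ the minimum of $u-\psi$ over $B$ would be
attained at an interior point. There $H(\cdot,\nabla\psi)<0$, whether or not
the point is a collision. This contradicts (a).

(b)$\Rightarrow$(c). Taking $R=\|y-x\|$ gives domination. A free-time minimizer
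from $x$ to a point realizing the minimum in (b) calibrates $u$. By
\eqref{eq:apriori}, its duration tends to infinity with $R$, and a subsequence
converges to a calibrating ray from $x$.

(c)$\Rightarrow$(a). Only the supersolution inequality remains. Let $u-\psi$
have a local minimum at $x$, and let $\gamma$ be a calibrating ray from $x$.
For small $t$,
\[
 \A(\gamma|_{[0,t]})=u(x)-u(\gamma(t))\le\psi(x)-\psi(\gamma(t))
 \le\int_0^t\Bigl(\frac12\|\dot\gamma\|^2+\frac12\|\nabla\psi(\gamma)\|^2\Bigr)ds .
\]
So $\int_0^tH(\gamma,\nabla\psi(\gamma))\,ds\ge0$. Dividing by $t$ and letting
$t\to0$ shows that $x\in\Omega$ and $H(x,\nabla\psi(x))\ge0$.
\end{proof}

\end{document}
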